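\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}

\newcommand{\jobs}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Scheduling on a single shared processor is NP-hard}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In shared multi-processor scheduling each job runs on a private processor and may at the same time use one of $m$ shared processors. The goal is to maximize the total weighted overlap. Dereniowski and Kubiak proved strong NP-hardness when $m$ is part of the input, and conjectured that the problem is NP-hard already for $m=1$ and weights equal to processing times. We prove this conjecture and extend it to every fixed $m$. We also solve these instances in pseudo-polynomial time for every fixed $m$, so they are NP-hard in the ordinary sense only. For arbitrary weights we give an exact $(nU)^{O(\log n)}$-time algorithm for $m=1$, where $n$ is the number of jobs and $U$ is the largest number in the input. We further give a fully polynomial-time approximation scheme for every fixed $m$, and an efficient polynomial-time approximation scheme for arbitrary $m$.
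\end{abstract}

\textbf{Keywords:} divisible jobs, shared processors, subcontracting, computational complexity, approximation schemes

\section{Introduction}

A manufacturer can finish a divisible job earlier by passing a part of it to a subcontractor who works in parallel. The time saved is the \emph{overlap} of the two executions. Since subcontractors are shared by many manufacturers, their time has to be divided among the jobs. In the weighted shared multi-processor scheduling problem, WSMP, there are $m$ shared processors and the weighted sum of the overlaps is maximized.

Vairaktarakis and Aydinliyim~\cite{VA07} solve the non-preemptive problem with one shared processor and equal weights by sequencing the jobs from the shortest to the longest. Hezarkhani and Kubiak~\cite{HK15} show that preemptions do not help in that case.

Dereniowski and Kubiak~\cite{DK17} study arbitrary weights and many shared processors. Their main theorem says that WSMP is strongly NP-hard, even if the weight of each job equals its processing time. Their reduction uses one shared processor for every three jobs, so it does not apply to any fixed $m$. They conjecture that the case $m=1$ is NP-hard, again with weights equal to processing times. In~\cite{DK18} they give a $1/2$-approximation algorithm for $m=1$ and ask whether the problem is NP-hard for a fixed number of processors. In~\cite{DK20} they raise the ratio to $5/8$, as a special case of a result on jobs that may use several shared processors at once. The complexity of that model is also left open. We know of no later progress on these questions.

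This paper proves the following, where $n$ is the number of jobs and $U$ bounds the processing times $p_j$ and the weights $w_j$.
\begin{itemize}
\item WSMP is NP-hard for every fixed $m\geq1$, even if $p_j=w_j$ for all jobs (Theorem~\ref{thm:hard}). This proves the conjecture of~\cite{DK17} and answers the question of~\cite{DK18}. The model of~\cite{DK20} contains the case $m=1$, so it is NP-hard too.
\item Instances with $p_j=w_j$ are solvable in time $(nU)^{O(m)}$ (Theorem~\ref{thm:pseudo}). Hence Theorem~\ref{thm:hard} cannot be improved to strong NP-hardness unless $\mathrm{P}=\mathrm{NP}$.
\item For $m=1$ and arbitrary weights the problem is solvable in time $(nU)^{O(\log n)}$ (Theorem~\ref{thm:quasi}). Hence it is not strongly NP-hard unless all of NP is solvable in quasi-polynomial time.
\item For arbitrary weights there is a fully polynomial-time approximation scheme (FPTAS) for every fixed $m$ (Theorem~\ref{thm:fptas}), and an efficient polynomial-time approximation scheme when $m$ is part of the input (Theorem~\ref{thm:eptas}).
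\end{itemize}

Several of our tools are known. We rely on the synchronized schedules of~\cite{DK17} and on the symmetry between processing times and weights observed there. Forcing pairs of jobs into mirror positions is familiar from earliness--tardiness scheduling, see Garey, Tarjan and Wilfong~\cite{GTW88}. The quadratic functions that arise in our reduction are half-products in the sense of Badics and Boros~\cite{BB98}. The doubling argument in Section~\ref{sec:quasi} is modeled on Gusfield's bound for parametric shortest paths~\cite{G80}, and Section~\ref{sec:eptas} uses the shifting technique of Hochbaum and Maass~\cite{HM85}.

Section~\ref{sec:problem} defines the problem, and Section~\ref{sec:obs} collects properties of optimal schedules. Section~\ref{sec:hard} proves NP-hardness. Sections~\ref{sec:pseudo} and~\ref{sec:quasi} contain the exact algorithms and Section~\ref{sec:approx} the approximation schemes. Section~\ref{sec:concl} states what remains open.

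\section{Problem formulation} \label{sec:problem}

An instance consists of a set $\jobs$ of $n\geq2$ jobs and $m\leq n$ shared processors. Job $j$ has a processing time $p_j$, a weight $w_j$ and a private processor. Unless stated otherwise, $p_j$ and $w_j$ are positive integers, and $U$ is the maximum of $2$ and all these integers.

A schedule runs $j$ on its private processor in an interval starting at $0$, and possibly also in some disjoint intervals on one shared processor. The lengths of these intervals add up to $p_j$. No processor runs two jobs at once. The \emph{overlap} of $j$ is the amount of time during which $j$ runs on two processors. The \emph{value} of a schedule is the sum, over all jobs, of weight times overlap. The maximum value is denoted by $\OPT$.

We call a job \emph{scheduled} if it uses a shared processor. Job $j$ \emph{fits} an interval $(s,c)$ if $2c-s\leq p_j$. If $j$ receives just this interval on a shared processor, then its private part ends at $p_j-(c-s)\geq c$, so its overlap is $c-s$.

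A schedule is \emph{synchronized} if each scheduled job uses one interval on its shared processor and ends simultaneously on both of its processors, and no shared processor is idle before its last job ends. The following is the only earlier result on WSMP that our theorems need.

\begin{lemma}[{\cite[Sections 3 and 4]{DK17}}] \label{lem:sync}
Every instance with positive, not necessarily integer, data has an optimal schedule that is synchronized.
\end{lemma}

\section{Observations about optimal sequences} \label{sec:obs}

This section does not use integrality of the data. For a sequence $\sigma=(j_1,\ldots,j_k)$ of distinct jobs let $|\sigma|=k$ and
\[
T(\sigma)=\sum_{i=1}^k \frac{p_{j_i}}{2^{k+1-i}},\qquad
W(\sigma)=\sum_{i=1}^k \frac{w_{j_i}}{2^{i}},\qquad
F(\sigma)=\frac12\sum_{i=1}^k p_{j_i}w_{j_i}-\frac12\sum_{i<l}\frac{p_{j_i}w_{j_l}}{2^{l-i}}.
\]
All three are $0$ for the empty sequence. We write concatenation as juxtaposition. For a job $j$ in a sequence $\pi=\sigma j\rho$ put $s_j=T(\sigma)$ and $r_j=W(\rho)$. Then $T(\sigma j)=(s_j+p_j)/2$ and $W(j\rho)=(r_j+w_j)/2$. The definitions give
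\begin{gather}
F(\pi)=\frac12\sum_{j\in\pi}w_j(p_j-s_j)=\frac12\sum_{j\in\pi}p_j(w_j-r_j), \label{eq:F}\\
F(\sigma\rho)=F(\sigma)+F(\rho)-T(\sigma)W(\rho),\qquad T(\sigma\rho)=2^{-|\rho|}T(\sigma)+T(\rho), \label{eq:concat}\\
F(\sigma j\rho)-F(\sigma\rho)=\tfrac12\bigl(p_j-T(\sigma)\bigr)\bigl(w_j-W(\rho)\bigr). \label{eq:insert}
\end{gather}

A sequence is \emph{$p$-admissible} if $s_j<p_j$ for all its jobs, and \emph{$w$-admissible} if $r_j<w_j$ for all its jobs. Along a $p$-admissible sequence the numbers $s_j$ strictly increase. Deleting a job lowers the later ones, so the sequence stays $p$-admissible. Symmetrically, the numbers $r_j$ strictly decrease along a $w$-admissible sequence, and its subsequences are $w$-admissible.

In a synchronized schedule, a job $j$ that starts on a shared processor at time $s$ ends at $(s+p_j)/2$. Synchronized schedules therefore correspond to $m$-tuples of disjoint $p$-admissible sequences. Job $j$ starts at $s_j$, and by~\eqref{eq:F} the value of the schedule is the sum of $F$ over the sequences.

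An exchange of jobs may destroy $p$-admissibility. The first observation restores it.

\begin{observation} \label{obs:repair}
Let $\sigma$ be $p$-admissible, and let $\rho$ be $w$-admissible and disjoint from $\sigma$. Then $\sigma\rho$ has a $p$-admissible subsequence $\pi$ with $F(\pi)\geq F(\sigma\rho)$.
\end{observation}
\begin{proof}
If $\sigma\rho$ is not $p$-admissible, then some job $j$ of $\rho$ has $p_j\leq s_j$ in $\sigma\rho$. Since $w_j>r_j$, deleting $j$ does not decrease $F$, by~\eqref{eq:insert}. The rest of $\rho$ is $w$-admissible, so we can repeat this step.
\end{proof}

An optimal synchronized schedule is \emph{lean} if it has the fewest scheduled jobs among all such schedules.

\begin{observation} \label{obs:lean}
The sequences of a lean schedule are $w$-admissible.
\end{observation}
\begin{proof}
By~\eqref{eq:insert}, a job with $w_j\leq r_j$ could be deleted without loss.
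\end{proof}

\begin{lemma} \label{lem:move}
Let $j$ be scheduled in a lean schedule, and let $k\neq j$ satisfy $p_k>s_j$ and $w_k\geq w_j$. Then $k$ is scheduled, and $s_k<s_j$ or $r_k<w_j$.
\end{lemma}
\begin{proof}
Let $\sigma j\rho$ be the sequence containing $j$, and let $x=W(j\rho)$. By Observation~\ref{obs:lean} we have $x<w_j$. If $k\in\sigma$ then $s_k<s_j$, and if $k\in\rho$ then $r_k<r_j<w_j$.

Otherwise insert $k$ just before $j$, and apply Observation~\ref{obs:repair} to $\sigma k$ and $j\rho$. This processor gains at least $\frac12(p_k-s_j)(w_k-x)>0$. By optimality, $k$ is scheduled on another processor, and deleting it there loses at least as much:
\[(p_k-s_k)(w_k-r_k)\geq(p_k-s_j)(w_k-x).\]
If $s_k\geq s_j$, then $0<p_k-s_k\leq p_k-s_j$, and so $r_k\leq x<w_j$.
\end{proof}

For $\delta>0$ define $\lambda(\delta)=1+\lceil\log_2(1+1/\delta)\rceil$. The next lemma says that a job which starts is one of the few heaviest among those long enough to start at that time.

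\begin{lemma} \label{lem:few}
Let $\delta>0$ and $\lambda=\lambda(\delta)$. A lean schedule has the following properties.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item For every $y>0$, each shared processor has at most $\lambda$ jobs $k$ with $s_k\leq y$ and $p_k\geq(1+\delta)y$, and at most $\lambda$ jobs $k$ with $r_k\leq y$ and $w_k\geq(1+\delta)y$.
\item For every scheduled job $j$, at most $2m\lambda$ jobs $k\in\jobs$ have $p_k\geq(1+\delta)s_j$ and $w_k\geq(1+\delta)w_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By induction, the $i$-th job of the first kind starts no earlier than $(1-2^{1-i})(1+\delta)y$. This is at most $y$, so $2^{i-1}\leq1+1/\delta$. The second claim is symmetric, counting from the end of the sequence.

(b) Each such $k$ has $p_k>s_j$. By Lemma~\ref{lem:move} it is scheduled, with $s_k<s_j$ or $r_k<w_j$. Apply (a) with $y=s_j$ and with $y=w_j$. If $s_j=0$, the first case does not occur.
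\end{proof}

\section{WSMP is NP-hard for every fixed $m$} \label{sec:hard}

We reduce from the NP-complete problem \textsc{Partition}~\cite{GJ79}: given positive integers $a_1,\ldots,a_q$, are there signs $\chi_l\in\{-1,1\}$ with $\sum_l\chi_la_l=0$? For a real vector $x$ of any length let
\[\Phi(x)=\sum_{i<l}2^{i-l}x_ix_l.\]
The coefficients of $\Phi$ add up to less than the length of $x$. If weights equal processing times and $x$ lists the processing times of a sequence $\pi$, then $2F(\pi)=\sum_ix_i^2-\Phi(x)$.

The proof has three steps. Lemma~\ref{lem:lock} shows that minimizing $\Phi$ locks the signs of a triple $(2,-5,2)$ together, and that a locked triple does not interact with any other coordinate. Lemma~\ref{lem:signs} perturbs the triples so that triples $l$ and $l'$ interact in proportion to $a_la_{l'}$, whatever their distance. This cancels the geometric decay in $\Phi$. Lemma~\ref{lem:nested} then realizes the choice of signs as a choice of job order.

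\subsection{A problem on signs}

Let $N=5q$. For $z\in\mathbb{R}^N$ define
\[G(z)=\Phi(z_1,\ldots,z_N,-z_N,\ldots,-z_1)=2\Phi(z)-2^{-2N-1}\Bigl(\sum_{i=1}^N2^iz_i\Bigr)^2.\]
The sets $I_l=\{5l-4,5l-3,5l-2\}$, $l\in\{1,\ldots,q\}$, are called \emph{blocks}. Let $\Phi_l(z)$ be $\Phi$ of the restriction of $z$ to $I_l$, and let
\[\alpha_l(z)=\sum_{i\in I_l}2^iz_i,\qquad \beta_l(z)=\sum_{i\in I_l}2^{-i}z_i.\]
If $z$ vanishes outside the blocks, then
\begin{equation} \label{eq:G}
G(z)=2\sum_l\Phi_l(z)+2\sum_{l<l'}\alpha_l(z)\beta_{l'}(z)-2^{-2N-1}\Bigl(\sum_l\alpha_l(z)\Bigr)^2.
\end{equation}
For $\xi\in\{-1,1\}^N$, let $\xi\circ z$ be the coordinatewise product. We call $\xi$ \emph{coherent} if it is constant on every block. Let $\vg$ equal $(2,-5,2)$ on every block and $0$ elsewhere.

\begin{lemma} \label{lem:lock}
If $\xi$ is coherent then $G(\xi\circ\vg)=-18q$. Otherwise $G(\xi\circ\vg)\geq-18q+8$.
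\end{lemma}
\begin{proof}
Evaluate~\eqref{eq:G} at $\xi\circ\vg$. If $\xi$ is constant on $I_l$, then $\Phi_l=-9$ and $\alpha_l=\beta_l=0$. This proves the first claim.

On any other block, $\xi\circ\vg$ equals $(2,5,2)$, $(2,5,-2)$ or $(2,-5,-2)$ up to sign, so $\Phi_l\in\{11,-1\}$. We always have $|\alpha_l|\leq5\cdot2^{5l-2}$ and $|\beta_l|\leq5\cdot2^{4-5l}$. Hence
\[\sum_{l'>l}|\alpha_l\beta_{l'}|\leq\frac{100}{31}\quad\text{for each }l,\qquad
2^{-2N-1}\Bigl(\sum_l\alpha_l\Bigr)^2\leq\frac12\Bigl(\frac{40}{31}\Bigr)^2<1.\]
If $\xi$ is non-constant on $b\geq1$ blocks, then $G(\xi\circ\vg)\geq-18q+16b-\frac{200}{31}b-1\geq-18q+8$.
\end{proof}

Define an integer vector $\vf$ as follows. For each $l$, with $c=5l-3$ the center of $I_l$, let
\[f_{c-1}=2^{N+1}\bigl(2^{c+2}-2^{-c}\bigr)a_l,\qquad f_{c+1}=2^{N+1}\bigl(2^{2-c}-2^{c}\bigr)a_l.\]
All other entries are $0$. Substitution gives
\begin{equation} \label{eq:ab}
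\alpha_l(\vf)=\beta_l(\vf)=Aa_l,\qquad\text{where }A=15\cdot2^N.
\end{equation}
With $\|\cdot\|$ denoting the maximum norm, set
\[L=6N\|\vf\|,\qquad \ve=L\vg+\vf,\qquad G_0=2\sum_l\Phi_l(\ve)-A^2\sum_la_l^2.\]
Note that $\|\ve\|=5L$.

\begin{lemma} \label{lem:signs}
The instance of \textsc{Partition} has a solution if and only if $G(\xi\circ\ve)\leq G_0$ for some $\xi\in\{-1,1\}^N$.
\end{lemma}
\begin{proof}
By the bound on the coefficients of $\Phi$, every $\xi$ satisfies
\[\bigl|G(\xi\circ\ve)-L^2G(\xi\circ\vg)\bigr|\leq2N\bigl(10L\|\vf\|+\|\vf\|^2\bigr)\leq22NL\|\vf\|<4L^2.\]
By Lemma~\ref{lem:lock}, every minimizer of $G(\xi\circ\ve)$ is therefore coherent.

Let $\xi$ be coherent, with value $\chi_l$ on $I_l$. Then $\Phi_l(\xi\circ\ve)=\Phi_l(\ve)$. By~\eqref{eq:ab}, $\alpha_l(\xi\circ\ve)=\beta_l(\xi\circ\ve)=A\chi_la_l$. Now~\eqref{eq:G} becomes
\[G(\xi\circ\ve)=G_0+\bigl(1-2^{-2N-1}\bigr)A^2\Bigl(\sum_l\chi_la_l\Bigr)^2,\]
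and the lemma follows.
\end{proof}

\subsection{The scheduling instance}

Let $D=16LN$ and $M=2^{2N+1}ND^2$. For each $i\in\{1,\ldots,N\}$ create two jobs of \emph{level} $i$, with processing times
\[c_i+e_i\quad\text{and}\quad c_i-e_i,\qquad\text{where }c_i=M+11L(N+1-i).\]
Weights equal processing times, and $m=1$. All processing times are integers in $(M,M+D]$. A job of a smaller level is longer than a job of a larger level, by at least $L\geq1$. A sequence of all $2N$ jobs is \emph{nested} if, for each $i$, the jobs of level $i$ occupy positions $i$ and $2N+1-i$.

\begin{lemma} \label{lem:nested}
Every sequence of these jobs is $p$-admissible, and every sequence that maximizes $F$ is nested.
\end{lemma}
\begin{proof}
In any sequence $s_j\leq(1-2^{1-2N})(M+D)<M$, which proves the first claim. Appending a missing job therefore increases $F$, so a maximizer contains all jobs.

Let $M+d_i$ be the processing time in position $i$. A maximizer of $F$ minimizes
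\[\Phi(M\mathbf{1}+d)=M^2\Phi(\mathbf{1})+2M\sum_id_i-M\sum_i\omega_id_i+\Phi(d),\qquad\text{where }\omega_i=2^{1-i}+2^{i-2N}.\]
The first two terms do not depend on the order, and $0\leq\Phi(d)<2ND^2$. Moreover $\omega_i=\omega_{2N+1-i}$, and $\omega_i-\omega_{i+1}=2^{-i}-2^{i-2N}>2^{-N}$ for $i<N$.

Suppose the sequence is not nested, and let $i$ be the smallest level with a misplaced job. That job lies strictly between positions $i$ and $2N+1-i$, and one of these two positions holds a job of a larger level. Exchanging the two jobs increases $M\sum_i\omega_id_i$ by at least $2^{-N}M>2ND^2$. So the exchange increases $F$.
\end{proof}

We can now prove the conjecture.

\begin{theorem} \label{thm:hard}
For every fixed $m\geq1$, the decision version of \textup{WSMP} with $m$ shared processors is \textup{NP}-complete, even if $p_j=w_j$ for all jobs.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sync}, a list of $m$ sequences is a certificate, so the problem is in NP.

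Let $m=1$ and $\bar c=(c_1,\ldots,c_N,c_N,\ldots,c_1)$. The vectors of processing times of nested sequences are exactly
\[\bar c+(z_1,\ldots,z_N,-z_N,\ldots,-z_1),\qquad z=\xi\circ\ve,\quad \xi\in\{-1,1\}^N.\]
Reversing the coordinates preserves $\Phi$, fixes the first summand and negates the second. Hence the mixed terms vanish, and $\Phi$ of this vector is $\Phi(\bar c)+G(z)$. By Lemmas~\ref{lem:signs} and~\ref{lem:nested}, the instance of \textsc{Partition} has a solution if and only if
\[\OPT\geq\frac12\Bigl(\sum_{j\in\jobs}p_j^2-\Phi(\bar c)-G_0\Bigr).\]
There are $10q$ jobs and all numbers have $O(q+\log\max_la_l)$ bits, so the reduction is polynomial.

For $m\geq2$ let $P=M+D$, and add $m-1$ \emph{large} jobs with processing time and weight $B=4NP$. Clearly $\OPT\geq(m-1)B^2/2$. Consider a lean schedule. The original jobs contribute at most $NP^2<B^2/4$ in total, and each large job contributes at most $B^2/2$. A large job that is unscheduled, or follows another large job, contributes at most $B^2/4$. So the large jobs are scheduled on distinct processors.

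An original job $j$ cannot follow a large job, since then $s_j\geq B/2>p_j$. It cannot precede one either, since then $r_j\geq B/2>w_j$, contrary to Observation~\ref{obs:lean}. Thus the original jobs are confined to one processor, and the optimum exceeds that of the instance with $m=1$ by exactly $(m-1)B^2/2$.
\end{proof}

\section{A pseudo-polynomial algorithm for instances with $p_j=w_j$} \label{sec:pseudo}

The reduction above uses exponentially large numbers. This section shows that they are needed. Let $\mu=\lceil\log_2U\rceil$.

\begin{lemma} \label{lem:run}
Suppose $p_j=w_j$ for all jobs. In a lean schedule no unscheduled job is longer than a scheduled one. Moreover, each sequence has the form $\sigma_1\sigma_2\sigma_3$, where $|\sigma_1|,|\sigma_3|\leq\mu$ and all jobs of $\sigma_2$ have the same processing time.
\end{lemma}
\begin{proof}
A longer unscheduled job would fit the interval of a shorter scheduled job and has a larger weight. This proves the first claim.

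Let $j$ be a shortest job of a sequence, and suppose that a longer job precedes it in position $i$. That job ends no earlier than $(1-2^{-i})p_j+\frac12$, and no later than $s_j<p_j$. Hence $2^{i-1}<p_j\leq U$, so $i\leq\mu$. The symmetric argument, using $r_j<w_j$, puts every longer job that follows $j$ in one of the last $\mu$ positions.
\end{proof}

\begin{theorem} \label{thm:pseudo}
Instances of \textup{WSMP} with $p_j=w_j$ for all jobs can be solved in time $(nU)^{O(m)}$.
\end{theorem}
\begin{proof}
Call $\sigma_2$ the \emph{run} of its processor. Guess the number $k$ of scheduled jobs and, for each processor, the size of its run and the processing time in it. There are at most $(n+1)^{2m+1}$ guesses. Jobs of equal length are interchangeable. We keep a guess if the runs can be formed from the $k$ longest jobs, leaving a set $R$ of at most $2m\mu$ of these jobs.

For each guess, fill the processors one after another by dynamic programming. A processor receives at most $\mu$ jobs of $R$, then its run, then at most $\mu$ further jobs of $R$. A step is allowed only if the sequence stays $p$-admissible. A state records the current processor, whether its run has been placed, the number $i$ of jobs in the current part $\sigma_1$ or $\sigma_3$, the used subset of $R$, and the current completion time. The allowed steps and their gains depend only on the state, so we keep the best value for each state.

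There are at most $(2U)^{2m}$ subsets of $R$. Before the run, the completion time is one of the at most $2U^2$ multiples of $2^{-\mu}$ in $[0,U)$. So the end $T'$ of the run takes at most $2U^2$ values. After $i$ further jobs the completion time is $2^{-i}T'$ plus such a multiple, by~\eqref{eq:concat}. The number of states is thus $O(m\mu(2U)^{2m}U^4)$. By Lemma~\ref{lem:run}, the best schedule found is optimal.
\end{proof}

\section{An exact algorithm for one shared processor and arbitrary weights} \label{sec:quasi}

In this section $m=1$. A dynamic program faces two obstacles: it must remember which jobs have been used, and the completion times have denominators as large as $2^n$. Lemma~\ref{lem:sets} removes the first obstacle, and Lemmas~\ref{lem:fixedT} and~\ref{lem:pieces} deal with the second.

\subsection{A graph of partial schedules}

Let $\lambda=\lambda(1/U)$. Let $\prec$ order the jobs by non-increasing weight, with ties broken by non-decreasing processing time and then arbitrarily. For an integer $t\in[0,U)$, let $\cA_t$ be the family of all sets $S_1\cup S_2$ such that, with respect to $\prec$,
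\begin{itemize}
\item $S_1$ is an initial segment of the jobs with $p_j=t+1$, and
\item $S_2$ is a subset of the first $3\lambda$ jobs with $p_j\geq t+2$.
\end{itemize}
Then $|\cA_t|\leq(n+1)2^{3\lambda}=O(nU^3)$.

\begin{lemma} \label{lem:sets}
There is an optimal $p$-admissible sequence in which every prefix $\sigma$ satisfies $\{j\in\sigma: p_j>t\}\in\cA_t$, where $t=\lfloor T(\sigma)\rfloor$.
\end{lemma}
\begin{proof}
Take a lean schedule. Rename identical jobs so that they are used in the order $\prec$, with the unscheduled ones last. Let $j$ be scheduled and $k\prec j$. We claim that $k$ is scheduled before $j$ in each of two cases:
\[\text{(i) }p_k=p_j,\qquad\qquad\text{(ii) }w_k=w_j\text{ and }p_k>s_j.\]
We may assume that $k$ and $j$ are not identical. In case (i) we then have $w_k>w_j$. If $k$ were unscheduled or later than $j$, exchanging the two jobs would keep all intervals and give the larger overlap to the heavier job. In case (ii) we have $p_k<p_j$, and $k$ is scheduled by Lemma~\ref{lem:move}. If $k$ were later than $j$, exchanging them would keep the sequence $w$-admissible. By~\eqref{eq:F} it would increase $F$ by $\frac12(p_j-p_k)(r_j-r_k)>0$, which is impossible by Observation~\ref{obs:repair}. This proves the claim.

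By (i), the jobs of $\sigma$ with $p_j=t+1$ form an initial segment. Let $X$ be the set of all jobs with $p_j\geq t+2$. The jobs of $\sigma$ start before $t+1$, and $t+2\geq(1+1/U)(t+1)$. So $\sigma$ contains at most $\lambda$ jobs of $X$, by Lemma~\ref{lem:few}(a). Let $j$ be one of them. A heavier job has weight at least $(1+1/U)w_j$, so at most $2\lambda$ jobs of $X$ are heavier than $j$, by Lemma~\ref{lem:few}(b). All other jobs $k\prec j$ of $X$ belong to $\sigma$, by (ii). Hence $j$ is among the first $3\lambda$ jobs of $X$.
\end{proof}

Define a directed graph whose \emph{layer} $i\in\{0,\ldots,n\}$ consists of the triples $(i,t,S)$ with $t\in\{0,\ldots,U-1\}$ and $S\in\cA_t$. For each job $j\notin S$ with $p_j>t$, there is an arc labeled $j$ from $(i,t,S)$ to $(i+1,t',S')$, where
\[t'=\lfloor(t+p_j)/2\rfloor,\qquad S'=\{k\in S\cup\{j\}:p_k>t'\},\]
provided that this triple is a vertex. We keep only the vertices reachable from the source $(0,0,\emptyset)$. Each layer has at most $K=O(nU^4)$ vertices. We write $t_v$ for the second coordinate of a vertex $v$, and we identify a path with its sequence of labels.

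By induction, a path $\pi$ from the source to $(i,t,S)$ is a $p$-admissible sequence of distinct jobs, with $\lfloor T(\pi)\rfloor=t$ and $S=\{j\in\pi:p_j>t\}$. By Lemma~\ref{lem:sets}, some such path is optimal. For $x\in[0,U]$ let
\[g_v(x)=\max\{F(\pi)-xT(\pi):\pi\text{ is a path from the source to }v\}.\]
This function is convex and piecewise linear, and $\OPT=\max_vg_v(0)$. It is zero at the source. Elsewhere~\eqref{eq:concat} gives
\begin{equation} \label{eq:rec}
g_v(x)=\max\Bigl\{g_u\Bigl(\frac{x+w_j}{2}\Bigr)+\frac{p_j(w_j-x)}{2}\ :\ \text{there is an arc labeled $j$ from $u$ to $v$}\Bigr\}.
\end{equation}

\subsection{The number of linear pieces}

We first consider paths with a common value of $T$. Let $Q=U(nK^2U^2+1)$.

\begin{lemma} \label{lem:fixedT}
Let $u\neq v$ be vertices, let $b$ be a number, and suppose that the set $\cR$ of paths $\rho$ from $u$ to $v$ with $T(\rho)=b$ is nonempty. Then some subset of $\cR$ of size at most $Q$ contains, for every $y\in[t_u,t_u+1)$, a maximizer of $F(\rho)-yW(\rho)$ over $\cR$.
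\end{lemma}
\begin{proof}
Renumber the layers so that $u$ is in layer $0$ and $v$ is in layer $\ell$. The \emph{parity} of an arc labeled $j$ that leaves a vertex $z$ is $(t_z+p_j)\bmod2$. Take a path $\rho$ from $u$ to $v$ with vertices $z_0,\ldots,z_\ell$, labels $j_1,\ldots,j_\ell$ and parities $\gamma_1,\ldots,\gamma_\ell$. Put $y_0=y$ and $y_i=(y_{i-1}+p_{j_i})/2$. Then
\[F(\rho)-yW(\rho)=\sum_{i=1}^{\ell}w_{j_i}(p_{j_i}-y_i),\qquad y_i=t_{z_i}+\varphi_i,\]
where $\varphi_0=y-t_u$ and $\varphi_i=(\varphi_{i-1}+\gamma_i)/2$. From $y_\ell=2^{-\ell}y+T(\rho)$ we get
\[2^\ell T(\rho)=2^\ell t_v-t_u+\sum_{i=1}^{\ell}2^{i-1}\gamma_i.\]
So the condition $T(\rho)=b$ amounts to prescribing all parities. Delete the vertices and arcs that lie on no path of $\cR$. Every remaining path from $u$ to $v$ belongs to $\cR$.

The number $\theta=\varphi_\ell$ is now the same affine function of $y$ for all paths. It ranges over an interval of length $2^{-\ell}$, whose interior we call $\Theta$. Each $\varphi_i-2^{\ell-i}\theta$ is an integer that depends only on $i$. Hence an arc labeled $j$ that enters layer $i$ contributes $c-2^{\ell-i}w_j\theta$ to the sum above, where the integer $c$ depends only on the arc. A path $\rho$ from layer $i$ to $v$ contributes $c(\rho)-2^{\ell-i}W(\rho)\theta$, where $c(\rho)$ is the sum of these integers.

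The \emph{class} of a path $\rho$ from $z$ to $v$ is the pair $(z,\lfloor W(\rho)\rfloor)$. Each layer has at most $KU$ nonempty classes. For a nonempty class $\zeta$ in layer $i$ let
\[h_\zeta(\theta)=\max_{\rho\in\zeta}\bigl(c(\rho)-2^{\ell-i}\{W(\rho)\}\theta\bigr),\]
where $\{\cdot\}$ is the fractional part. Call a family of functions \emph{sorted} on an open interval if all of them are linear there and, for any two members $h,h'$ and any integer $c$, the sign of $h-h'-c$ is constant there (possibly zero).

We claim that removing at most $(\ell-i)K^2U^2$ points splits $\Theta$ into intervals on which the functions of layer $i$ are sorted. For $i=\ell$ the only function is $0$. Suppose that the claim holds for some $i\geq1$, and let $E=2^{\ell-i}$.

Prepend an arc labeled $j$ to a path $\rho$ of class $(z,\omega)$ in layer $i$, and let $\beta=(w_j+\omega)\bmod2$. Then
\[\lfloor W(j\rho)\rfloor=\lfloor(w_j+\omega)/2\rfloor,\qquad \{W(j\rho)\}=(\beta+\{W(\rho)\})/2.\]
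So the new class depends only on the arc and the old class. For each class $\zeta'$ of layer $i-1$ we can therefore write $h_{\zeta'}=\max(h^0_{\zeta'},h^1_{\zeta'})$. Here $h^\beta_{\zeta'}$ is a maximum of functions $h_\zeta+c-\beta E\theta$ with $\zeta$ in layer $i$ and integers $c$, and empty maxima are omitted.

On each current interval, $h^\beta_{\zeta'}$ coincides with one of these functions. So the functions with the same superscript $\beta$ are sorted there. Next, the slopes of $h^0_{\zeta'}$ lie in $(-E,0]$, and those of $h^1_{\zeta''}$ lie in $(-2E,-E]$. Thus $h^0_{\zeta'}-h^1_{\zeta''}$ is continuous and strictly increasing, with slopes below $2E\leq2^\ell$. It takes an integer value at no more than one point of $\Theta$. Remove these points for all pairs $\zeta',\zeta''$; there are at most $K^2U^2$ of them. On the resulting intervals the family of all functions $h^\beta_{\zeta'}$ is sorted, and each $h_{\zeta'}$ coincides with one of them. This proves the claim.

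Finally, the maximum over $\cR$ equals $\max_\omega\bigl(h_{(u,\omega)}(\theta)-2^\ell\omega\theta\bigr)$. There are at most $U$ values of $\omega$ and at most $\ell K^2U^2+1$ intervals. For each $\omega$ and each interval, one path attains $h_{(u,\omega)}$ on the closure of the interval. These paths form the required subset.
\end{proof}

\begin{lemma} \label{lem:pieces}
Each function $g_v$ has $(nU)^{O(\log n)}$ linear pieces on $[0,U]$.
\end{lemma}
\begin{proof}
For $x\in[0,U)$, let $\tau_v(x)$ be the smallest $T(\pi)$ among the paths attaining $g_v(x)$. Then $-\tau_v$ is the right derivative of $g_v$. So $\tau_v$ is a non-increasing, right-continuous step function with values in $[t_v,t_v+1)$. Let $\nu(\ell)$ be the maximum over $v$ of the number of values of $\lfloor2^\ell\tau_v\rfloor$. We have $\nu(1)\leq2$. For $\ell\geq n$ the values of $2^\ell\tau_v$ are integers, so $\nu(\ell)$ bounds the number of pieces. It suffices to prove that
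\begin{equation} \label{eq:double}
\nu(2\ell)\leq K(Q+U)\,\nu(\ell).
\end{equation}

If $v$ lies in a layer $i\leq\ell$, then $2^\ell\tau_v$ is integral and $\tau_v$ has at most $\nu(\ell)$ values. Let $v$ lie in a later layer. For each $x$, choose a path $\sigma\rho$ that attains $g_v(x)$, with $T(\sigma\rho)=\tau_v(x)$ and $|\rho|=\ell$. Let $u$ be the last vertex of $\sigma$. By~\eqref{eq:concat},
\[g_v(x)=F(\sigma)-\bigl(W(\rho)+2^{-\ell}x\bigr)T(\sigma)+F(\rho)-xT(\rho).\]
By Lemma~\ref{lem:fixedT} with $y=T(\sigma)$, we may take $\rho$ from a set of at most $Q$ paths that depends only on $u$, $v$ and $T(\rho)$. Put $x'=W(\rho)+2^{-\ell}x$, which lies in $[0,U)$. The choice of $\sigma\rho$ implies that $\sigma$ attains $g_u(x')$ and that $T(\sigma)=\tau_u(x')$. Since $2^\ell T(\rho)$ is an integer,
\begin{equation} \label{eq:digits}
\lfloor2^\ell\tau_v(x)\rfloor=2^\ell T(\rho)+t_u,\qquad
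\lfloor2^{2\ell}\tau_v(x)\rfloor=2^{2\ell}T(\rho)+\lfloor2^\ell\tau_u(x')\rfloor.
\end{equation}

Fix $u$. By the first equation, at most $\nu(\ell)$ values of $T(\rho)$ occur with this $u$. Hence at most $Q\nu(\ell)$ pairs $(a,b)=(W(\rho),T(\rho))$ occur. For each pair, $x'$ lies in the interval
\[J_{a,b}=\bigl\{a+2^{-\ell}x\ :\ x\in[0,U),\ \lfloor2^\ell\tau_v(x)\rfloor=2^\ell b+t_u\bigr\}.\]
Any point lies in at most $U$ of these intervals. Indeed, $2^\ell a$ is an integer and $x\in[0,U)$, which leaves at most $U$ choices of $a$, and each choice determines $x$ and then $b$.

The function $\lfloor2^\ell\tau_u\rfloor$ has fewer than $\nu(\ell)$ jumps. The number of its values on $J_{a,b}$ is at most one more than the number of jumps in $J_{a,b}$. Summing over the pairs, the second equation of~\eqref{eq:digits} yields at most $Q\nu(\ell)+U\nu(\ell)$ values. There are at most $K$ choices of $u$, which proves~\eqref{eq:double}.
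\end{proof}

\begin{theorem} \label{thm:quasi}
\textup{WSMP} with one shared processor and arbitrary weights can be solved in time $(nU)^{O(\log n)}$. In particular, it is not strongly \textup{NP}-hard unless every problem in \textup{NP} can be solved in quasi-polynomial time.
\end{theorem}
\begin{proof}
Compute the functions $g_v$ layer by layer as the upper envelopes~\eqref{eq:rec}, and store a path with each linear piece. Every piece has the form $F(\pi)-xT(\pi)$, so all numbers have $O(n+\log U)$ bits. Lemma~\ref{lem:pieces} gives the time bound. Output a path that attains $\max_vg_v(0)$.
\end{proof}

\section{Approximation schemes for arbitrary weights} \label{sec:approx}

We assume that $1/\eps$ is an integer greater than $1$. Both schemes round the data, using the following fact.

\begin{observation} \label{obs:round}
Let $0<\gamma\leq1$. Replacing each $p_j$ by a number in $[\gamma p_j,p_j]$ leaves an optimum of at least $\gamma\,\OPT$. The same holds for the weights. If every job fits its interval in the rounded instance, then the same intervals give at least the same value in the original instance.
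\end{observation}
\begin{proof}
For the first claim, multiply all interval endpoints of an optimal synchronized schedule by $\gamma$. Every job still fits its interval. The other claims are immediate.
\end{proof}

\subsection{A fixed number of shared processors}

Let $\delta=\eps/(8n)$ and $\lambda=\lambda(\delta)$. Divide the $i$-th largest processing time by $(1+\delta)^i$ for each $i$, and do the same with the weights. Any two processing times now differ by a factor of at least $1+\delta$, and so do any two weights. By Observation~\ref{obs:round}, the optimum retains a fraction $(1+\delta)^{-2n}\geq1-\eps/4$ of its value.

We work with this rational instance. Number the jobs so that $p_1<\cdots<p_n$, and put $p_0=0$. For $0\leq i<n$, let $H_i$ consist of the $2m\lambda+2$ heaviest jobs among $i+1,\ldots,n$, or of all of them if there are fewer. Note that $H_i\setminus\{i+1\}\subseteq H_{i+1}$ for $i<n-1$.

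\begin{lemma} \label{lem:window}
In a lean schedule, each scheduled job $j$ with $p_i\leq s_j<p_{i+1}$ belongs to $H_i$.
\end{lemma}
\begin{proof}
We have $j>i$ because $p_j>s_j$. Every job $k\geq i+2$ has $p_k\geq(1+\delta)s_j$. By Lemma~\ref{lem:few}(b), at most $2m\lambda+1$ of the jobs $i+1,\ldots,n$ are heavier than $j$.
\end{proof}

\begin{theorem} \label{thm:fptas}
A schedule of value at least $(1-\eps)\OPT$ can be found in time $(n\eps^{-1}\log U)^{O(m)}$. Thus \textup{WSMP} has an \textup{FPTAS} for every fixed $m$.
\end{theorem}
\begin{proof}
Let $\eta=\eps/(4n^2)$. Let the grid $\Gamma$ consist of $0$ and the numbers $(1+\eta)^ap_1/2$, $a=0,1,\ldots$, up to the first one that is at least $p_n$. Then $|\Gamma|=O(\eta^{-1}\log U)$.

A state is a tuple $(i,S,y_1,\ldots,y_m)$ with $S\subseteq H_i$ and $y_1,\ldots,y_m\in\Gamma$. The initial state is $(0,\emptyset,0,\ldots,0)$. There are two kinds of transitions.
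\begin{itemize}
\item Choose $j\in H_i\setminus S$ and a processor $l$ with $y_l<p_j$. Give $j$ the interval $(y_l,(y_l+p_j)/2)$ on this processor, which gains $w_j(p_j-y_l)/2$. Add $j$ to $S$, and replace $y_l$ by $(y_l+p_j)/2$ rounded up to $\Gamma$.
\item If $i<n-1$, replace $(i,S)$ by $(i+1,S\setminus\{i+1\})$.
\end{itemize}
The set $S$ always consists of the used jobs among $i+1,\ldots,n$. So no job is used twice, and every path of transitions describes a schedule. The transition graph is acyclic and has at most $n2^{2m\lambda+2}|\Gamma|^m$ states. Hence a path of maximum gain can be found within the stated time.

To bound this gain, go through the scheduled jobs of a lean schedule in order of their start times. For job $j$, advance $i$ until $p_i\leq s_j<p_{i+1}$. Then $j\in H_i$ by Lemma~\ref{lem:window}. Put $j$ on its processor $l$ if $y_l<p_j$, and skip it otherwise.

By induction, $y_l\leq(1+\eta)^{a-1}s_j$ when we reach the $a$-th job $j$ of processor $l$. Whether or not $j$ is skipped, its contribution falls by at most
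\[\tfrac12w_js_j\bigl((1+\eta)^n-1\bigr)\leq2n\eta\cdot\tfrac12w_jp_j.\]
The optimum of the rounded instance is at least $\frac12w_jp_j$ for every $j$. So the total loss is at most a fraction $2n^2\eta=\eps/2$ of that optimum. Finally, $(1-\eps/2)(1-\eps/4)\geq1-\eps$.
\end{proof}

\subsection{An arbitrary number of shared processors} \label{sec:eptas}

Let $k=1/\eps$. We begin with instances whose processing times are comparable.

\begin{lemma} \label{lem:group}
Suppose all processing times lie in $[P,k^kP]$, where $P=\min_jp_j$. Then a schedule of value at least $(1-\eps)^3\OPT$ can be found in time $f(\eps)(n\log U)^{O(1)}$ for some function $f$. In this schedule each scheduled job has one interval, which it fits.
\end{lemma}
\begin{proof}
Round the processing times down to numbers $P(1+\eps)^a$ with integer $a\geq0$. This retains a fraction $1-\eps$ of the optimum. The number $\kappa$ of possible lengths depends only on $\eps$.

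In an optimal synchronized schedule, consider the jobs of one length $p$ on one processor. A job with overlap $o$ ends at $p-o$, so the next of these jobs has overlap at most $o/2$. Their weights do not increase along the sequence, since otherwise an exchange would improve the schedule. Deleting all but the first $k$ of them therefore loses at most a fraction $2^{1-k}\leq\eps$ of their contribution. Do this for every length and every processor. The overlaps of the remaining jobs do not decrease.

Each processor now follows a \emph{pattern}, that is, a $p$-admissible sequence of at most $k\kappa$ lengths. The number $\Pi$ of patterns depends only on $\eps$. For each pattern in use, round its number of processors down to the form $\lceil(1+\eps)^a\rceil$ by emptying the least valuable ones. This again retains a fraction $1-\eps$ of the value.

The algorithm enumerates all vectors of multiplicities that are zero or of this form. There are $O(k\log(2m))^{\Pi}$ vectors, which is at most $m$ times a function of $\eps$. It discards those that need more than $m$ processors or more jobs of some length than exist. A remaining vector fixes all intervals and the length of the job in each. For each length, it is optimal to match the heaviest jobs with the longest intervals. The algorithm returns the best schedule found.
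\end{proof}

\begin{theorem} \label{thm:eptas}
When $m$ is part of the input, a schedule of value at least $(1-\eps)\OPT$ can be found in time $f(\eps)(n\log U)^{O(1)}$ for some function $f$.
\end{theorem}
\begin{proof}
For each $c\in\{0,\ldots,k-1\}$ in turn, leave unscheduled the jobs with $\lfloor\log_kp_j\rfloor\equiv c\pmod k$. For some $c$ this loses at most $\eps\,\OPT$. The excluded ranges of lengths split the other jobs into groups. Processing times in one group differ by a factor below $k^k$, and those in different groups by a factor above $k$. Apply Lemma~\ref{lem:group} to each group separately, with all $m$ processors available. For a good $c$, the optima of the groups add up to at least $(1-\eps)\OPT$.

To combine the schedules, take a group with shortest processing time $P$, and apply $y\mapsto\eps P+(1-\eps)y$ to its interval endpoints. A job $j$ that fitted $(s,c')$ fits the new interval, because $\eps P+(1-\eps)(2c'-s)\leq p_j$. The new intervals start no earlier than $\eps P$, and all jobs of shorter groups have $p_j<\eps P$. So the groups do not conflict. The combined value is at least $(1-\eps)^5\OPT$, and it remains to replace $\eps$ by $\eps/5$.
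\end{proof}

An FPTAS for arbitrary $m$ would imply $\mathrm{P}=\mathrm{NP}$. Indeed, the hard instances of~\cite[Section 6]{DK17} have polynomially bounded data and optimal schedules with three jobs per processor, so their optima are polynomially bounded multiples of $1/8$.

\section{Conclusions and open problems} \label{sec:concl}

A single shared processor is enough to make WSMP NP-hard. For weights equal to processing times the classification is now complete: the problem is NP-hard and pseudo-polynomially solvable for every fixed $m$, and strongly NP-hard for arbitrary $m$ by~\cite{DK17}. For arbitrary weights there is an FPTAS for every fixed $m$, and an efficient approximation scheme for arbitrary $m$.

Two questions on exact algorithms for arbitrary weights remain open. First, Theorem~\ref{thm:quasi} falls short of a pseudo-polynomial algorithm for $m=1$ by the factor $\log n$ in the exponent. Second, we do not know whether the problem is strongly NP-hard for some fixed $m\geq2$. Theorem~\ref{thm:fptas} does not settle either question, because the values of schedules can have denominators as large as $2^n$.

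\end{document}
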